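\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\HH{\mathbb{H}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\SS{\mathcal{S}}
\def\UU{\mathcal{U}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A short proof for subcritical $\UU$-bootstrap percolation]{A short proof that subcritical $\UU$-bootstrap percolation has a non-trivial phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Balister, Bollob\'as, Przykucki and Smith that subcritical $\UU$-bootstrap percolation models have positive critical probability, and that this probability is $1$ exactly when all directions are stable. The proof is valid in every dimension.

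Earlier proofs use either multi-scale renormalization or Toom contours in space-time. Here a single inequality, which is preserved when a site becomes infected and when two clusters merge, shows that every eventually infected site lies in a connected set of which a fixed proportion was infected initially. A union bound finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bootstrap percolation on infinite lattices}

In bootstrap percolation, which goes back to Chalupa, Leath and Reich~\cite{CLR}, an infection spreads from a random set of sites according to a deterministic local rule. For the classical nearest-neighbour rules on $\ZZ^d$, van Enter~\cite{vE} and Schonmann~\cite{Sch} showed that the critical density for infecting the whole lattice is always $0$ or $1$. Bollob\'as, Smith and Uzzell~\cite{BSU} considered arbitrary local, monotone, translation-invariant rules in the plane, and proved that the critical density vanishes for all rules outside a class that they called subcritical. Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS} then proved that it is positive for all rules in that class. Our purpose is to give a simple proof of their theorem.

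\subsection{$\UU$-bootstrap percolation}

Let $d\geq 2$. An \emph{update family} $\UU$ is a finite non-empty collection of finite non-empty subsets of $\ZZ^d\setminus\{0\}$, called \emph{rules}. Given a set $A=A_0\subset\ZZ^d$ of initially infected sites, put
\[
A_{t+1}=A_t\cup\{x\in\ZZ^d : x+X\subset A_t \text{ for some } X\in\UU\}
\qquad\text{and}\qquad [A]=\bigcup_{t\geq0}A_t.
\]
We say that $A$ \emph{percolates} if $[A]=\ZZ^d$. Under $\PP_p$, sites belong to $A$ independently with probability $p$, and the \emph{critical probability} is
\[
p_c(\ZZ^d,\UU)=\inf\big\{p : \PP_p([A]=\ZZ^d)=1\big\}.
\]
For a unit vector $u\in S^{d-1}$, let $\HH_u=\{x\in\ZZ^d:\ip{x}{u}<0\}$. The direction $u$ is \emph{stable} if $[\HH_u]=\HH_u$, and $\SS$ denotes the set of stable directions. The family $\UU$ is \emph{subcritical} if every open hemisphere of $S^{d-1}$ meets the interior of $\SS$.

\begin{theorem}\label{thm:main}
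Let $\UU$ be an update family on $\ZZ^d$.
\begin{enumerate}
\item[(a)] If $\UU$ is subcritical, then
\[
\PP_p\big(0\in[A]\big)=p+O(p^2)\quad\text{as}\quad p\to0.
\]
In particular, this probability tends to $0$, and $p_c(\ZZ^d,\UU)>0$.
\item[(b)] We have $p_c(\ZZ^d,\UU)=1$ if and only if $\SS=S^{d-1}$.
\end{enumerate}
\end{theorem}

The case $d=2$ contains the whole of \cite[Theorem~1]{BBPS}. We allow any $d$ because the proof is the same. From outside this paper we use only basic facts about convex sets.

\subsection{An example: the directed triangular lattice}

The test case proposed in \cite{BBPS} is \emph{directed triangular bootstrap percolation} (DTBP), whose rules are the three two-element subsets of $\{(1,0),(0,1),(-1,-1)\}$. Its critical probability was shown to exceed $10^{-101}$ in \cite{BBPS}, and $2.8\cdot10^{-6}$ by Hartarsky and Szab\'o~\cite{HS}. With a little more care in the final count, our proof gives a similar bound.

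\begin{corollary}\label{cor:dtbp}
The critical probability of DTBP is greater than $5\cdot10^{-6}$.
\end{corollary}

\subsection{Earlier proofs}

The proof in \cite{BBPS} encloses the infection in triangles whose sides are perturbed at infinitely many scales. Balister, Bollob\'as, Morris and Smith~\cite{BBMS} extended the theorem to all dimensions, again by a multi-scale construction, with the bound $O(p^{2/3})$ in part~(a).

The simplest previous proof that $p_c>0$ of which we are aware is that of Hartarsky and Szab\'o~\cite{HS}. It rests on Toom's Peierls argument for noisy cellular automata~\cite{Toom}, in the form developed by Swart, Szab\'o and Toninelli~\cite{SST}. It takes from \cite{SST} the existence of a Toom contour, which is a directed graph with several types of edges embedded in space-time. As there are too many contours for a union bound, it then cuts them into pieces and counts equivalence classes under time shifts of the pieces.

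Our proof also descends from Toom's. The poles and spans used below are his, under the names they have in G\'acs's account~\cite{Gacs} of the work of Berman and Simon~\cite{BS}. Our witnesses play the part of the explanation trees of \cite{Gacs}, and the reassignment of poles in Lemma~\ref{lem:good}(iii) is the simplest instance of the Spanning Lemma there. Lemma~\ref{lem:dir} is essentially \cite[Lemma~2.1]{HS}. Merging clusters two at a time is a standard device for critical models, going back to Aizenman and Lebowitz~\cite{AL}.

What is new is to run such a merging process with inequality~\eqref{eq:witness}, for all choices of poles at once, as its invariant. This removes the time coordinate, the contours and the general spanning lemma, and leaves only connected subsets of $\ZZ^d$ to be counted.

\subsection{Organization of the paper}

Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:notation} fixes some directions and constants. The main step is in Section~\ref{sec:good}. We deduce Theorem~\ref{thm:main}, and afterwards Corollary~\ref{cor:dtbp}, in Section~\ref{sec:proof}, and close with a question in Section~\ref{sec:open}.

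\section{Outline of the proof}\label{sec:outline}

We show that if the origin is ever infected, then it lies in a connected set $T$ of which a fixed proportion belongs to $A$. When $p$ is small, such a set is unlikely to exist.

Subcriticality supplies vectors $u_1,\dots,u_k$ with sum zero such that each newly infected site has, for every $i$, a nearby earlier infection lying further in direction $u_i$. Place $k$ markers, called poles, in an infected cluster, and undo the history of the cluster. When a site carrying the $i$th pole is removed, that pole retreats in direction $u_i$. The total progress of the poles, called their span, then rises by at least $1$, which pays for putting the site into $T$. When the cluster breaks into two parts and both contain poles, we complete the set of poles in each part at the point of fracture. Since the $u_i$ sum to zero, this loses only a bounded amount of span. The process ends with single sites of $A$, each of span zero, and their number is one more than the number of such breaks. So $|T|$ is at most a constant times $|T\cap A|$. The formal proof reads this process forwards, as an induction.

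\section{Notation and definitions}\label{sec:notation}

\subsection{Choice of directions}

For any update family,
\begin{equation}\label{eq:stable}
u\in\SS \quad\Longleftrightarrow\quad \text{no rule is contained in }\HH_u.
\end{equation}
Indeed, if $X\subset\HH_u$ then $\HH_u$ infects the origin, while if $x\notin\HH_u$ and $x+X\subset\HH_u$ then $X\subset\HH_u$.

\begin{lemma}\label{lem:dir}
If $\UU$ is subcritical, then there are $k\geq1$ and $u_1,\dots,u_k\in\RR^d$ with $u_1+\dots+u_k=0$ such that, for each $i$, every rule contains a site $y$ with $\ip{y}{u_i}\geq1$.
\end{lemma}

\begin{proof}
Let $V$ be the set of $u\in\RR^d$ such that every rule contains a site $y$ with $\ip{y}{u}>0$. Each open hemisphere contains a non-empty open set of stable directions, and hence a stable direction perpendicular to none of the finitely many sites in the rules. By \eqref{eq:stable}, this direction lies in $V$. Thus no $w\neq0$ has $\ip{u}{w}\leq0$ for all $u\in V$, and so $0$ is in the convex hull of $V$, by the separating hyperplane theorem. Since $V$ is closed under multiplication by positive scalars, some $u_1,\dots,u_k\in V$ sum to zero. Now multiply them all by a large constant.
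\end{proof}

\subsection{Poles and spans}\label{sec:span}

Let $\UU$ be subcritical, and fix $u_1,\dots,u_k$ as in Lemma~\ref{lem:dir}. Choose $r$ so that $X\cup\{0\}$ has Euclidean diameter at most $r$ for every rule $X$. We call a set of sites \emph{connected} if it is connected in the graph that joins sites at distance at most $r$. Choose an integer $M\geq1$ such that
\begin{equation}\label{eq:M}
\sum_{i\in I}\ip{z}{u_i}\leq M\qquad\text{for all } I\subset\{1,\dots,k\}\text{ and all sites $z$ with }\|z\|\leq r.
\end{equation}
The entries of a $k$-tuple of sites $v=(v_1,\dots,v_k)$ are its \emph{poles}, and its \emph{span} is
\[
\sigma(v)=\sum_{i=1}^k\ip{v_i}{u_i}.
\]
Poles may coincide. If they all do, then the span is zero.

\section{Witnesses and good sets}\label{sec:good}

In this section $A\subset\ZZ^d$ is arbitrary. A \emph{witness} for a $k$-tuple $v$ is a finite connected set $T$ that contains the poles of $v$ and satisfies
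\begin{equation}\label{eq:witness}
|T\setminus A|+\sigma(v)\leq M\big(|T\cap A|-1\big).
\end{equation}
A finite set $K$ of sites is \emph{good} if every $v\in K^k$ has a witness contained in $K$.

\begin{lemma}\label{lem:good}
The following sets are good:
\begin{enumerate}
\item[(i)] $\{x\}$, if $x\in A$;
\item[(ii)] $K\cup\{x\}$, if $K$ is good and $x+X\subset K$ for some rule $X$;
\item[(iii)] $K_1\cup K_2$, if $K_1$ and $K_2$ are disjoint good sets at distance at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $T=\{x\}$. Both sides of \eqref{eq:witness} are zero.

(ii) Let $v\in(K\cup\{x\})^k$. We may assume that some pole is $x$, since $K$ is good. For each $i$ with $v_i=x$, replace $v_i$ by $x+y_i$, where $y_i\in X$ and $\ip{y_i}{u_i}\geq1$. This gives $v'\in K^k$ with $\sigma(v')\geq\sigma(v)+1$. Let $T'\subset K$ be a witness for $v'$, and put $T=T'\cup\{x\}$. Then $T$ contains the poles of $v$, and it is connected because $T'$ contains some $x+y_i$. Moreover,
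\[
|T\setminus A|+\sigma(v)\leq|T'\setminus A|+\sigma(v')\leq M\big(|T'\cap A|-1\big)\leq M\big(|T\cap A|-1\big).
\]

(iii) Choose $w_1\in K_1$ and $w_2\in K_2$ with $\|w_1-w_2\|\leq r$. Let $v\in(K_1\cup K_2)^k$, and let $I=\{i:v_i\in K_1\}$. We may assume that both sets contain a pole, since each is good. Define $a\in K_1^k$ and $b\in K_2^k$ by
\[
(a_i,b_i)=\begin{cases}(v_i,w_2)&\text{if } i\in I,\\ (w_1,v_i)&\text{if } i\notin I.\end{cases}
\]
Since the $u_i$ sum to zero, \eqref{eq:M} gives
\[
\sigma(v)-\sigma(a)-\sigma(b)=-\sum_{i\in I}\ip{w_2}{u_i}-\sum_{i\notin I}\ip{w_1}{u_i}=\sum_{i\in I}\ip{w_1-w_2}{u_i}\leq M.
\]
Let $T_1\subset K_1$ and $T_2\subset K_2$ be witnesses for $a$ and $b$, and put $T=T_1\cup T_2$. Then $T$ contains the poles of $v$, and it is connected because $w_1$ is a pole of $a$ and $w_2$ is a pole of $b$. As $T_1$ and $T_2$ are disjoint, adding their inequalities \eqref{eq:witness} yields
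\[
|T\setminus A|+\sigma(v)\leq M\big(|T_1\cap A|-1\big)+M\big(|T_2\cap A|-1\big)+M=M\big(|T\cap A|-1\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cover}
Every finite connected set $B\subset[A]$ is contained in a good set.
\end{proposition}

\begin{proof}
Each infection is caused by finitely many earlier ones. Hence $B$ is contained in a finite list $x_1,\dots,x_n$ of distinct sites such that, for each $j$, either $x_j\in A$ or $x_j+X\subset\{x_1,\dots,x_{j-1}\}$ for some rule $X$. We show by induction on $j\geq0$ that $\{x_1,\dots,x_j\}$ can be partitioned into good sets at pairwise distances greater than $r$. This suffices, since $B$ can meet only one part of such a partition.

The case $j=0$ is trivial, so take such a partition for $j-1$. If $x_j\in A$, make $\{x_j\}$ a new part. Otherwise the set $x_j+X$, having diameter at most $r$, lies in a single part, and we add $x_j$ to that part. Then, for as long as two parts are within distance $r$, replace them by their union. By Lemma~\ref{lem:good}, all parts remain good throughout.
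\end{proof}

\section{The critical probability: the proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $0\in[A]\setminus A$. By Proposition~\ref{prop:cover} with $B=\{0\}$, the tuple $(0,\dots,0)$ has a witness $T$. Writing $s=|T\cap A|$, we have $1\leq|T\setminus A|\leq M(s-1)$. Thus, for some $s\geq2$, the origin lies in a connected set of at most $(M+1)s$ sites, of which $s$ belong to $A$.

Let $D$ be the number of sites $z$ with $\|z\|\leq r$. A connected set of at most $n$ sites containing the origin is the range of a walk from the origin with $2n$ steps of length at most $r$: go around a spanning tree and then stand still. So there are at most $D^{2n}$ such sets. Each has at most $2^n$ subsets of size $s$, and each of these lies in $A$ with probability $p^s$. Taking $n=(M+1)s$ and $C=(2D^2)^{M+1}$, we obtain, for $p\leq1/(2C)$,
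\[
p\leq\PP_p\big(0\in[A]\big)\leq p+\sum_{s\geq2}(Cp)^s\leq p+2C^2p^2<1.
\]
This is the required estimate, and it shows that $p_c(\ZZ^d,\UU)\geq1/(2C)$.
\end{proof}

For part (b) we follow the plan of \cite{BBPS}: a single rule suffices for percolation if some direction is unstable, and otherwise a finite healthy set can survive for ever. We obtain that set as a Minkowski sum of closed walks.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that some $u$ is not stable, so that $X\subset\HH_u$ for some rule $X$, by \eqref{eq:stable}. If $x\notin[A]$, then $x+y\notin[A]$ for some $y\in X$. Iterating, we find for every $n$ a walk from $x$ with $n$ steps in $X$ that avoids $A$. Its sites are distinct, since $\ip{\cdot}{u}$ strictly decreases along it. Hence $\PP_p(x\notin[A])\leq|X|^n(1-p)^n$ for all $x$ and $n$, and so $p_c(\ZZ^d,\UU)\leq1-1/|X|<1$.

Now suppose that $\SS=S^{d-1}$, and let $X$ be a rule. By \eqref{eq:stable} and the separating hyperplane theorem, $0$ is a convex combination of the sites of $X$. The coefficients may be taken rational, since they form a point of a polytope defined by linear conditions with integer coefficients. Clearing denominators gives a closed walk of positive length with steps in $X$. Its range $W_X$ has the property that $w+X$ meets $W_X$ for every $w\in W_X$. Consider the finite non-empty set
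\[
W=\Big\{\sum_{X\in\UU}w_X \;:\; w_X\in W_X\text{ for each }X\in\UU\Big\}.
\]
For every $w\in W$ and every rule $X$, the set $w+X$ meets $W$, as we see by changing only the summand $w_X$. By induction on $t$, a translate of $W$ that misses $A$ therefore misses every $A_t$. If $p<1$, then almost surely one of infinitely many disjoint translates of $W$ misses $A$. Hence $p_c(\ZZ^d,\UU)=1$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. It remains to work out the example.

\begin{proof}[Proof of Corollary~\ref{cor:dtbp}]
Sections~\ref{sec:span} and~\ref{sec:good} apply unchanged to any lattice. We identify $\ZZ^2$ linearly with the triangular lattice, so that the rules are the two-element subsets of $\{e_1,e_2,e_3\}$, where the $e_i$ are unit vectors with sum zero. Take $u_i=-2e_i$, so that $\ip{e_j}{u_i}=1$ for $j\neq i$, and take $r=\sqrt3$. Each sum in \eqref{eq:M} is an integer of modulus at most $2\sqrt3$, so we may take $M=3$.

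Call a set \emph{linked} if it is connected by steps of length $1$. We may add to the definition of a witness the requirement that $T$ have at most $|T\cap A|$ linked components. Indeed, this holds in part (i) of Lemma~\ref{lem:good}; in part (ii) the site $x$ is at distance $1$ from a site of $T'$; and in part (iii) the two bounds add.

Suppose that $A$ percolates, and let $\ell\geq1$. By Proposition~\ref{prop:cover}, the tuple $(-\ell e_1,0,0)$, which has span $2\ell$, has a witness $T$. With $s=|T\cap A|$, inequality \eqref{eq:witness} gives $s>2\ell/3$ and $|T|\leq4s$. Two sites at distance $\sqrt3$ have a common nearest neighbour, so $T$ can be made linked by adding at most $s-1$ sites. Hence the origin lies in a linked set of exactly $5s$ sites, at least $s$ of which are in $A$.

We count the linked sets of size $n$ containing the origin by the exploration method of Eden~\cite{Eden}. Starting with the origin, take the sites of the set in order of discovery, and ask of each unexamined nearest neighbour whether it is in the set. The origin needs six questions. Every later site needs at most three, since the site from which it was discovered and their two common neighbours have been examined. The answers determine the set, and exactly $n-1$ are positive, so there are at most $\binom{3n+3}{n-1}\leq2(27/4)^n$ such sets. As $\binom{5s}{s}\leq(5^5/4^4)^s$, it follows that
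\[
\PP_p\big([A]=\ZZ^2\big)\leq2\sum_{s>2\ell/3}(C'p)^s,
\qquad\text{where}\quad C'=\Big(\frac{27}{4}\Big)^5\,\frac{5^5}{4^4}<2\cdot10^5.
\]
Letting $\ell\to\infty$ shows that the critical probability is at least $1/C'$.
\end{proof}

\section{Open problems}\label{sec:open}

The known bounds for DTBP remain far apart. Hartarsky~\cite{Hart} proved that its critical probability is less than $0.2452$, and the simulations reported in \cite{BBPS} suggest a value near $0.118$. Our count treats a witness as an arbitrary connected set and ignores the directions in which the poles move, which prompts the following form of the question about DTBP raised in \cite{BBPS}.

\begin{question}
Can a finer count of witnesses give a lower bound for DTBP that is within a factor of ten of the simulated value?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J.~L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

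\bibitem{BBMS} P. Balister, B. Bollob\'as, R. Morris and P. Smith, \emph{Subcritical monotone cellular automata}, arXiv:2203.01917.

\bibitem{BBPS} P. Balister, B. Bollob\'as, M. Przykucki and P. Smith, \emph{Subcritical $\UU$-bootstrap percolation models have non-trivial phase transitions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 7385--7411.

\bibitem{BS} P. Berman and J. Simon, \emph{Investigations of fault-tolerant networks of computers}, Proc. 20th ACM Symposium on Theory of Computing, 1988, 66--77.

\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

\bibitem{CLR} J. Chalupa, P.~L. Leath and G.~R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

\bibitem{Eden} M. Eden, \emph{A two-dimensional growth process}, Proc. 4th Berkeley Symposium on Mathematical Statistics and Probability, vol.~IV, 1961, 223--239.

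\bibitem{vE} A.~C.~D. van Enter, \emph{Proof of Straley's argument for bootstrap percolation}, J. Stat. Phys. \textbf{48} (1987), 943--945.

\bibitem{Gacs} P. G\'acs, \emph{A new version of Toom's proof}, arXiv:2105.05968.

\bibitem{Hart} I. Hartarsky, \emph{$\UU$-bootstrap percolation: critical probability, exponential decay and applications}, arXiv:1806.11405.

\bibitem{HS} I. Hartarsky and R. Szab\'o, \emph{Subcritical bootstrap percolation via Toom contours}, Electron. Commun. Probab. \textbf{27} (2022), no.~55, 1--13.

\bibitem{Sch} R.~H. Schonmann, \emph{On the behavior of some cellular automata related to bootstrap percolation}, Ann. Probab. \textbf{20} (1992), 174--193.

\bibitem{SST} J.~M. Swart, R. Szab\'o and C. Toninelli, \emph{Peierls bounds from Toom contours}, arXiv:2202.10999.

\bibitem{Toom} A.~L. Toom, \emph{Stable and attractive trajectories in multicomponent systems}, in: Multicomponent Random Systems, Dekker, New York, 1980, 549--575.

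\end{thebibliography}

\end{document}
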